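\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\R}{R}
\newcommand{\E}{\mathbb{E}}
\newcommand{\inv}[1]{\langle #1\rangle}

\title{Self-correction of tensors and Kronecker scaling\\ under reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $t$ be a tensor that is invariant under a compact group acting irreducibly on its $N$-dimensional legs, such as matrix multiplication. We prove that $t$ is a sum of $O(\epsilon^{-2}\log N)$ restrictions of any tensor whose difference from $t$ has slice rank at most $(1-\epsilon)N$. The threshold is optimal. This follows from a covering theorem for arbitrary subspaces, which turns probabilistic estimates on the separate legs into exact restrictions.

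We deduce that for every tensor and all connected reductive groups acting on its legs, the nonzero invariant and highest weight parts of the Kronecker powers form approximately geometric sequences. As applications, we write every point of the asymptotic spectrum as the supremum of a log-concave function on the moment polytope, and we determine the rigidity exponent of Kronecker powers with respect to slice rank.
\end{abstract}

\section{Introduction}

Strassen's duality theorem expresses the growth of the rank of Kronecker powers as a maximum over the asymptotic spectrum \cite{Str}. Most families of bilinear problems are not sequences of powers, and one would like to know which of them are governed by the same theory. Bj\"orklund, Kaski, Koana, and Nederlof introduced the Kronecker scaling property for this purpose, and verified it for the balanced tripartitioning and matchings connectivity tensors \cite{BKKN}. Vrana defined the stronger notion of an approximately geometric sequence, and showed that such sequences are the elements of a completion of the semiring, to which the duality extends \cite{V26}. He also proved that the blocks of $t^{\otimes n}$ of a fixed joint type form such a sequence, provided that distributions on the support of $t$ are determined by their marginals.

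These proofs sort basis vectors with the help of the Steinitz lemma. A general tensor has no preferred basis, and the natural pieces of its powers are the isotypic components under the general linear groups. They are indexed by the moment polytope, and they underlie both the quantum functionals \cite{CVZ} and the recent proof that the spectrum is connected \cite{VZ}. It is easy to show that most of such a piece looks like a product of smaller pieces. The difficulty is that restriction is an exact relation, so the missing parts have to be repaired, on all legs at once.

When the missing parts are sets of variables, this is the problem of fixing holes in the laser method \cite{DWZ,VXXZ}. In \cite{VXXZ}, an inverse logarithmic fraction of holes on three legs is repaired at a subpolynomial cost, using that a random permutation moves most elements of any given set away from the holes. There is no such principle for subspaces: a small subspace can meet a random translate of a large one trivially. We use polynomial interpolation instead. It handles arbitrary subspaces at a logarithmic cost, up to the optimal threshold.

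\subsection{Results}

We work with complex tensors of a fixed order $k\ge2$.
\begin{itemize}
\item Suppose that random subspaces $U_1,\dots,U_k$ of the legs have defects summing to at most $1-\epsilon$ (Definition~\ref{def:defect}). Then every tensor is a sum of logarithmically many tensors obtained from its restrictions to these subspaces. It follows that a tensor with irreducible symmetry can be recovered from every perturbation whose slice rank is a constant factor below the dimension. (Section~\ref{sec:covering})

\item Let connected reductive groups act on the legs of an arbitrary tensor $t$, and let $t\inv n$ be the restriction of $t^{\otimes n}$ to the invariant vectors. If $t\inv1\neq0$, then
\[
t\inv m^{\otimes\lfloor n/m\rfloor}\le t\inv n\le 2^{C(m+nm^{-1/3})}\,t\inv m^{\otimes\lfloor n/m\rfloor}
\]
for all $m,n\ge1$, with $C$ independent of $t$. (Section~\ref{sec:invariant})

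\item The same holds for highest weight vectors. For tori, this contains the result of \cite{V26} on type classes and removes its hypothesis on the marginals. For general linear groups, it gives approximately geometric sequences of invariant forms on irreducible representations of the symmetric groups. (Section~\ref{sec:highest})

\item Every rational point $p$ of the moment polytope of $t$ defines an element $t[p]$ of the completion. For every spectral point $\phi$, the function $\phi(t[p])$ is log-concave and has supremum $\phi(t)$. This is a counterpart for tensors of the probabilistic refinement of the spectrum of graphs \cite{V21}. (Section~\ref{sec:polytope})

\item If $t$ has maximally mixed marginals, then the least rank of a tensor within relative slice rank $\eta$ of $t^{\otimes n}$ has an exponential growth rate that does not depend on $\eta\in(0,1)$. The rate is the asymptotic rank of $t[u]$, where $u$ is the uniform point. (Section~\ref{sec:rigidity})
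\end{itemize}
These results are structural. They do not give a new spectral point or a new bound on the exponent of matrix multiplication, and we evaluate $\phi(t[p])$ only for spectral points that were already known.

\subsection{Preliminaries}

\paragraph{Tensors.}
A tensor is a $k$-linear form $t$ on a product $V_1\times\dots\times V_k$ of finite-dimensional inner product spaces, its legs. Equivalently, $t\in V^*$ with $V=V_1\otimes\dots\otimes V_k$. We write $s\le t$, and call $s$ a restriction of $t$, if $s$ is obtained by precomposing $t$ with a linear map on each leg. We identify $r\in\mathbb N$ with the unit tensor of rank $r$, and round real factors up. Thus $s\le r\,t$ means that $s$ is a sum of $r$ restrictions of $t$. Every nonzero tensor satisfies $1\le t\le\dim V$. Tensor rank is denoted by $\R$.

For a tuple $U=(U_1,\dots,U_k)$ of subspaces, $t|_U$ is the form $t$ on $U_1\times\dots\times U_k$. The slice rank of $t$ is the least value of $\sum_i\codim U_i$ such that $t|_U=0$.

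\begin{lemma}\label{lem:split}
If $U_i\subseteq\sum_{a\in A_i}U_{i,a}$ for all $i$, then $t|_U$ is a sum of tensors indexed by $A_1\times\dots\times A_k$, where the term $(a_1,\dots,a_k)$ is a restriction of $t|_{(U_{1,a_1},\dots,U_{k,a_k})}$.
\end{lemma}
\begin{proof}
Write the inclusion of $U_i$ as a sum of linear maps $U_i\to U_{i,a}$ and expand.
\end{proof}

\paragraph{Spectrum and completion.}
A spectral point is a monotone semiring homomorphism $\phi$ from tensors to $\mathbb R_{\ge0}$. The asymptotic inequality $s\lesssim t$ holds if and only if $\phi(s)\le\phi(t)$ for all $\phi$, and the asymptotic rank of $t$ is $\max_\phi\phi(t)$ \cite{Str}. For tensors on fixed legs, the sets $\{s:\phi(s)\le r\}$ are Zariski closed \cite{CHNVZ}.

A sequence $(a_n)$ of nonzero tensors is \emph{approximately geometric} if for every $\epsilon>0$ there are $m$ and $c$ such that, for all $n$,
\begin{equation}\label{eq:ag}
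a_n\le2^{c+\epsilon n}a_m^{\otimes\lfloor n/m\rfloor}\qquad\text{and}\qquad a_m^{\otimes\lfloor n/m\rfloor}\le2^{c+\epsilon n}a_n .
\end{equation}
If the first inequality holds for arbitrarily large $m$, then the sequence has the Kronecker scaling property of \cite{BKKN}.

We use the following facts from \cite[Sections 2--5]{V26}. A sequence satisfying \eqref{eq:ag}, even with $\lesssim$ in place of $\le$, defines an element $x$ of the asymptotic completion, with $\phi(x)=\lim_n\phi(a_n)^{1/n}$. These values determine $x$ and the order on the completion, and $x$ has real powers $x^r$ for $r\ge0$.

By \eqref{eq:ag}, all limit points of $\R(a_n)^{1/n}$ lie within a factor $2^\epsilon$ of the $m$th root of the asymptotic rank of $a_m$. Likewise, $\phi(x)$ lies within a factor $2^\epsilon$ of $\phi(a_m)^{1/m}$. Hence an approximately geometric sequence satisfies
\begin{equation}\label{eq:rank}
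\lim_{n\to\infty}\R(a_n)^{1/n}=\max_\phi\phi(x).
\end{equation}

\section{Covering by subspaces}\label{sec:covering}

All random subspaces in this paper take finitely many values. We write $P_U$ for the orthogonal projection onto $U$, and $\preceq$ for the semidefinite order.

\begin{definition}\label{def:defect}
Let $0\le\eta\le1$. A random subspace $U$ of a space $W$ has \emph{defect at most $\eta$} if
\[
\E\dim W/(U+F)\le\eta\dim W/F
\]
for every fixed subspace $F\subseteq W$.
\end{definition}

\begin{lemma}\label{lem:hermitian}
If $\E P_{U^\perp}\preceq\eta I$, then $U$ has defect at most $\eta$.
\end{lemma}
\begin{proof}
We have $\dim W/(U+F)=\dim(U^\perp\cap F^\perp)\le\Tr P_{U^\perp}P_{F^\perp}$. Take expectations.
\end{proof}

The next lemma is the main step. If the subspaces are spanned by subsets of a common basis, one can take $L(x)$ diagonal, and the lemma reduces to Hoeffding's inequality. In general we construct $L(x)$ by the basis update familiar from rational interpolation \cite{BL}, and control the degrees by an exponential moment.

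\begin{lemma}\label{lem:frame}
Let $\dim W=N$ and $\delta>0$. Let $x_1,\dots,x_J$ be distinct nonzero scalars, and let $U^{(1)},\dots,U^{(J)}\subseteq W$ be independent random subspaces of defect at most $\eta$. With probability at least $1-Ne^{-2\delta^2J}$, there is a polynomial $L(x)$ with coefficients in $\operatorname{End}(W)$ such that
\[
L(0)=I,\qquad L(x_j)W\subseteq U^{(j)}\ \text{ for all }j,\qquad\deg L<(\eta+\delta)J .
\]
\end{lemma}
\begin{proof}
We construct $f_1,\dots,f_N\in W[x]$ and integers $d_a\ge\deg f_a$ in $J$ steps. After step $j$ they have two properties:
\begin{enumerate}
\item $f_a(x_l)\in U^{(l)}$ for all $a$ and all $l\le j$;
\item $f_1(x),\dots,f_N(x)$ is a basis of $W$ for every $x\notin\{x_1,\dots,x_j\}$.
\end{enumerate}
Initially the $f_a$ form a constant basis, and $d_a=0$.

In step $j$, reorder so that $d_1\le\dots\le d_N$. Put $U=U^{(j)}$, and let $F_a$ be the span of $f_1(x_j),\dots,f_a(x_j)$. Then $\dim F_a=a$, and $F_a$ depends only on the earlier subspaces. We update all vectors simultaneously:
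\begin{itemize}
\item If $f_a(x_j)\in U+F_{a-1}$, subtract from $f_a$ a constant linear combination of $f_1,\dots,f_{a-1}$ so that its value at $x_j$ lies in $U$. Keep $d_a$ and put $r_a=0$.
\item Otherwise multiply $f_a$ by $x-x_j$. Increase $d_a$ by one and put $r_a=1$.
\end{itemize}
The update is triangular, with diagonal entries $1$ or $x-x_j$, so (i) and (ii) are maintained. The degree bounds remain valid because the $d_a$ are sorted.

We have $r_a=\dim(U+F_a)-\dim(U+F_{a-1})$. Therefore, conditionally on the earlier steps,
\[
\E\sum_{b>a}r_b=\E\dim W/(U+F_a)\le\eta(N-a)\qquad(0\le a<N).
\]
Let $\beta=4\delta$ and $w_b=e^{\beta d_b}$, with the values of $d_b$ before the update, and let $w_0=0$. The $w_b$ are nondecreasing, so summation by parts gives
\[
\E\sum_{b=1}^Nr_bw_b=\sum_{a=0}^{N-1}(w_{a+1}-w_a)\,\E\sum_{b>a}r_b\le\eta\sum_{b=1}^Nw_b .
\]
Thus each step multiplies the expectation of $\sum_ae^{\beta d_a}$ by at most $1-\eta+\eta e^\beta$, which is at most $e^{\beta\eta+\beta^2/8}$ by Hoeffding's lemma. After $J$ steps, Markov's inequality gives
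\[
\Pr\bigl[\max_ad_a\ge(\eta+\delta)J\bigr]\le Ne^{(\beta^2/8-\beta\delta)J}=Ne^{-2\delta^2J}.
\]
Finally, define $L(x)$ by $L(x)f_a(0)=f_a(x)$, which is possible by (ii).
\end{proof}

\begin{theorem}\label{thm:covering}
Let $U=(U_1,\dots,U_k)$ be a random tuple of subspaces $U_i\subseteq V_i$, where $U_i$ has defect at most $\eta_i$ and $\sum_i\eta_i\le1-\epsilon$ for some $\epsilon>0$. Let $J$ be an integer with
\[
J>\frac{k^2}{2\epsilon^2}\ln\sum_i\dim V_i .
\]
Then there are values $U^{(1)},\dots,U^{(J)}$ of $U$ such that every tensor $t$ on these legs is a sum $t_1+\dots+t_J$ with $t_j\le t|_{U^{(j)}}$.
\end{theorem}
\begin{proof}
Draw the tuples $U^{(j)}$ independently, and apply Lemma~\ref{lem:frame} on each leg with $\delta=\epsilon/k$. By the union bound, with positive probability all $k$ polynomials $L_i$ exist. The tensor-valued polynomial
\[
P(x)(v_1,\dots,v_k)=t\bigl(L_1(x)v_1,\dots,L_k(x)v_k\bigr)
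\]
has degree less than $(\sum_i\eta_i+\epsilon)J\le J$. By Lagrange interpolation, $t=P(0)$ is a linear combination of $P(x_1),\dots,P(x_J)$. Since $L_i(x_j)$ maps into $U_i^{(j)}$, we have $P(x_j)\le t|_{U^{(j)}}$.
\end{proof}

The proofs of Lemma~\ref{lem:frame} and Theorem~\ref{thm:covering} work over any infinite field. The interpolation step is the one used in the self-correction of low-degree polynomials \cite{BF}.

\begin{corollary}\label{cor:self}
Let a compact group act unitarily and irreducibly on each $V_i$, leaving $t$ invariant. If $\sum_i\codim U_i/\dim V_i\le1-\epsilon$, then $t\le J\,t|_U$, with $J$ as in Theorem~\ref{thm:covering}.

In particular, if all legs have dimension $N$ and $t-t'$ has slice rank at most $(1-\epsilon)N$, then $t\le J\,t'$ with $J=O(k^2\epsilon^{-2}\log(kN))$.
\end{corollary}
\begin{proof}
By Schur's lemma, the Haar average of the translates of $P_{U_i^\perp}$ is $(\codim U_i/\dim V_i)I$. By Carath\'eodory's theorem, one finitely supported distribution on the group has these averages for all $i$. Apply Lemma~\ref{lem:hermitian} and Theorem~\ref{thm:covering} to the random translate $\gamma U$, and note that $t|_{\gamma U}$ is isomorphic to $t|_U$. For the second statement, choose $U$ with $(t-t')|_U=0$, so that $t|_U=t'|_U\le t'$.
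\end{proof}

The threshold cannot be improved, since $t'=0$ is within slice rank $N$ of every tensor.

\begin{example}
The matrix multiplication tensor $\Tr(ABC)$ is invariant under $U(n)^3$, which acts irreducibly on each leg. Restrict it to any three spaces of $n\times n$ matrices whose dimensions sum to at least $(2+\epsilon)n^2$. Then its rank, and its value at every spectral point, decrease by a factor of at most $O(\epsilon^{-2}\log n)$.
\end{example}

\section{Invariant parts of Kronecker powers}\label{sec:invariant}

Let $V_i$ be a rational representation of a connected reductive group $G_i$, with an inner product invariant under a maximal compact subgroup. Put $G=G_1\times\dots\times G_k$. In this section, constants depend only on these data. We write
\[
I_i(n)=(V_i^{\otimes n})^{G_i},\qquad t\inv n=t^{\otimes n}|_{(I_1(n),\dots,I_k(n))}.
\]
Since $I_i(m)\otimes I_i(n)\subseteq I_i(m+n)$, we have
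\begin{equation}\label{eq:super}
t\inv m\otimes t\inv n\le t\inv{m+n}.
\end{equation}

Choose an invariant inner product on each compact Lie algebra. An orthonormal basis acts on $V_i$ by $\sqrt{-1}$ times Hermitian operators $X_a$. Fix $c\ge1$ with $\sum_aX_a^2\preceq cI$ on every leg. For a set $B$ of tensor factors of $V_i^{\otimes n}$, the Casimir operator
\[
\Omega_B=\sum_a\Bigl(\sum_{j\in B}X_a^{(j)}\Bigr)^2
\]
is positive semidefinite and commutes with $G_i$. The operators belonging to disjoint sets commute with each other.

For $R\ge1$, we say that an irreducible $G$-module $E=E_1\otimes\dots\otimes E_k$ has \emph{size at most $R$} if the Casimir eigenvalue of each $E_i$ is at most $R^2$. Then $E^*$ also has size at most $R$, and the highest weights of both have norm $O(R)$. The number of such modules, and their dimensions, are bounded by a polynomial in $R$. Let $Z_i(m,R)\subseteq V_i^{\otimes m}$ be the sum of the eigenspaces of $\Omega_{[m]}$ with eigenvalue at most $R^2$.

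\begin{lemma}\label{lem:covariants}
There is a constant $C_0$ with the following property. If $E$ has size at most $R$, then the equivariant polynomial maps $V^*\to E$ are generated, as a module over the invariant polynomials, by homogeneous maps of degree at most $C_0R$.
\end{lemma}
\begin{proof}
Let $\mu$ be the highest weight of $E^*$. Composition with a highest weight vector of $E^*$ identifies the module with the highest weight vectors of weight $\mu$ in $\mathbb C[V^*]$, preserving degrees. The algebra spanned by all highest weight vectors is finitely generated \cite{Gro}. Choose homogeneous generators, with weights $w_1,\dots,w_s\in\mathbb Z^r$. By Gordan's lemma, the monoid
\[
\Bigl\{(x,y,z)\in\mathbb N^s\times\mathbb N^r\times\mathbb N^r:\ \sum_lx_lw_l=y-z\Bigr\}
\]
is finitely generated.

Take a monomial of weight $\mu$ with exponent vector $x$, and let $\mu^\pm$ be the positive and negative parts of $\mu$. Write $(x,\mu^+,\mu^-)$ as a sum of generators of the monoid. At most $\|\mu\|_1$ of the summands have $(y,z)\neq(0,0)$, and together they give a monomial of weight $\mu$ and degree $O(R)$. The remaining summands give a highest weight vector of weight zero, which is an invariant.
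\end{proof}

For $e\in E$, define a tensor $t_{m,e}$ with legs $\Hom_{G_i}(E_i,V_i^{\otimes m})$ by
\[
t_{m,e}(f_1,\dots,f_k)=t^{\otimes m}\bigl((f_1\otimes\dots\otimes f_k)e\bigr).
\]
If $e=e_1\otimes\dots\otimes e_k\neq0$, then $t_{m,e}$ is isomorphic to $t^{\otimes m}$ restricted to the subspaces $\{f_i(e_i)\}$. The next lemma compares these tensors with the invariant parts, by adding or removing a few tensor factors.

\begin{lemma}\label{lem:padding}
There is a constant $C_1$ such that the following hold for all $m\in\mathbb N$ and $R\ge1$.
\begin{enumerate}
\item If the orbit $Gt$ is closed, then $t^{\otimes m}|_{(Z_1(m,R),\dots,Z_k(m,R))}$ is a sum of at most $2^{C_1R}$ tensors, each of which is a restriction of $t\inv{m+j}$ for some $0\le j\le C_0R$.
\item If $E$ has size at most $R$ and $t_{m,e}\ne0$, then $0\neq t\inv{m-j}\le t_{m,e}$ for some $0\le j\le C_0R$.
\end{enumerate}
\end{lemma}
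\begin{proof}
(i) Decompose each $Z_i(m,R)$ into isotypic components, and choose a basis in each irreducible module that occurs. By Lemma~\ref{lem:split}, the tensor in question is a sum of polynomially many (in $R$) restrictions of tensors $t_{m,e}$, where $e\in E$ and $E$ has size at most $R$.

The stabilizer $G_t$ is reductive by Matsushima's theorem, and $t_{m,he}=t_{m,e}$ for $h\in G_t$. We may therefore replace $e$ by its projection to $E^{G_t}$. Then $gt\mapsto ge$ is a morphism on the closed orbit, and by complete reducibility it extends to an equivariant polynomial map $V^*\to E$. By Lemma~\ref{lem:covariants},
\[
e=\sum_{j\le C_0R}\psi_j(t),
\]
where $\psi_j$ is equivariant and homogeneous of degree $j$.

We can write $\psi_j(t)=(\mathrm{id}\otimes t^{\otimes j})(z)$ for some
\[
z\in(E\otimes V^{\otimes j})^G=\bigotimes_i(E_i\otimes V_i^{\otimes j})^{G_i}.
\]
Expand $z$ into at most $\dim E\,(\dim V)^j=2^{O(R)}$ products $z_1\otimes\dots\otimes z_k$. Each product contributes to $t_{m,e}$ the form
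\[
(f_1,\dots,f_k)\mapsto t^{\otimes(m+j)}\bigl((f_1\otimes\mathrm{id})z_1,\dots,(f_k\otimes\mathrm{id})z_k\bigr).
\]
This is a restriction of $t\inv{m+j}$, because $(f_i\otimes\mathrm{id})z_i\in I_i(m+j)$.

(ii) Choose $f_1,\dots,f_k$ at which $t_{m,e}$ is nonzero. The map $\psi(s)=s^{\otimes m}\circ(f_1\otimes\dots\otimes f_k)$ from $V^*$ to $E^*$ is equivariant and homogeneous of degree $m$, and $\psi(t)(e)\ne0$. By Lemma~\ref{lem:covariants}, for some $j\le C_0R$ there are
\begin{itemize}
\item an invariant of degree $m-j$ that is nonzero at $t$, and
\item an equivariant map $\psi':V^*\to E^*$ of degree $j$ with $\psi'(t)(e)\neq0$.
\end{itemize}
The first gives $t\inv{m-j}\neq0$. The second gives maps $f_i'\in\Hom_{G_i}(E_i,V_i^{\otimes j})$ with $t_{j,e}(f_1',\dots,f_k')\neq0$. Evaluating $t_{m,e}$ on the maps $v\mapsto u_i\otimes f_i'(v)$, with $u_i\in I_i(m-j)$, yields a nonzero multiple of $t\inv{m-j}$.
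\end{proof}

\begin{theorem}\label{thm:scaling}
There is a constant $C$ such that, for every $t\in V^*$ with $t\inv1\neq0$ and all $m,n\ge1$,
\begin{equation}\label{eq:scaling}
t\inv m^{\otimes\lfloor n/m\rfloor}\le t\inv n\le2^{C(m+nm^{-1/3})}\,t\inv m^{\otimes\lfloor n/m\rfloor}.
\end{equation}
In particular, the sequence $(t\inv n)_n$ is approximately geometric.
\end{theorem}
\begin{proof}
By \eqref{eq:super} and $1\le t\inv1$, the sequence is increasing, and the first inequality holds. The map $t\mapsto t\inv n$ is continuous and $G$-invariant, and every orbit closure contains a closed orbit. We may thus assume that $Gt$ is closed. For bounded $m$, the second inequality follows from $t\inv n\le(\dim V)^n$. Let $m$ be large, and put
\[
b=m-\lceil C_0m^{2/3}\rceil\ge m/2,\qquad R=b^{2/3},\qquad\alpha=2kc\,b^{-1/3},\qquad M=\lceil n/b\rceil .
\]
Put also $n'=Mb\ge n$, and partition $[n']$ into blocks $B_1,\dots,B_M$ of size $b$.

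The commuting operators $\Omega_{B_1},\dots,\Omega_{B_M}$ preserve $I_i(n')$. Let $U_i\subseteq I_i(n')$ be spanned by the joint eigenvectors for which at most $\alpha M$ of the eigenvalues exceed $R^2$. On $I_i(n')$ we have
\begin{equation}\label{eq:markov}
P_{U_i^\perp}\preceq\frac1{\alpha MR^2}\sum_{j=1}^M\Omega_{B_j}.
\end{equation}
Let $D=\sum_{j=1}^{n'}\Omega_{\{j\}}$, so that $0\preceq D\preceq cn'I$. For a uniformly random subset $B$ of size $b$,
\[
\E\,\Omega_B=\frac b{n'}D+\frac{b(b-1)}{n'(n'-1)}\bigl(\Omega_{[n']}-D\bigr).
\]
The operator $\Omega_{[n']}$ vanishes on $I_i(n')$, so $\E\,\Omega_B\preceq cbI$ on that space. For a uniformly random permutation $\pi$ of the tensor factors, \eqref{eq:markov} now gives
\[
\E P_{\pi U_i^\perp}\preceq\frac{cb}{\alpha R^2}I=\frac1{2k}I .
\]
Since $t^{\otimes n'}$ is permutation invariant, Theorem~\ref{thm:covering} with $\epsilon=1/2$ yields
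\begin{equation}\label{eq:repair}
t\inv{n'}\le O(n')\,t^{\otimes n'}|_U .
\end{equation}

Each $U_i$ is contained in a sum of at most $2^M$ subspaces of the following form: a tensor product over the blocks, in which at most $\alpha M$ factors are $V_i^{\otimes b}$ and the others are $Z_i(b,R)$. By Lemma~\ref{lem:split}, $t^{\otimes n'}|_U$ is a sum of at most $2^{kM}$ restrictions of Kronecker products over the blocks. In each product, at most $k\alpha M$ factors are restrictions of $t^{\otimes b}$, and these are bounded by $(\dim V)^b\,t\inv m$. The other factors are bounded by $2^{C_1R}\,t\inv m$, by Lemma~\ref{lem:padding}(i) and $b+C_0R\le m$. As $b\alpha=2kcR$, combining this with \eqref{eq:repair} gives
\[
t\inv n\le t\inv{n'}\le2^{O(MR)}\,t\inv m^{\otimes M}.
\]
It remains to bound the $M-\lfloor n/m\rfloor$ surplus factors by $(\dim V)^m$ each. Both $MR$ and
\[
m\bigl(M-\lfloor n/m\rfloor\bigr)\le n\,\frac{m-b}b+2m
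\]
are $O(m+nm^{-1/3})$, which proves \eqref{eq:scaling}.
\end{proof}

\section{Applications}

\subsection{Highest weight vectors}\label{sec:highest}

Fix a Borel subgroup of each $G_i$. Let $\lambda=(\ell,\lambda_1,\dots,\lambda_k)$ consist of a positive integer and a dominant weight for each group; such tuples are added componentwise. Denote by $S_{\lambda_i}$ the irreducible module of highest weight $\lambda_i$. Let $t\{\lambda\}$ be the restriction of $t^{\otimes\ell}$ to the spaces of highest weight vectors of weight $\lambda_i$ in $V_i^{\otimes\ell}$. Tensor products of highest weight vectors are highest weight vectors, so
\begin{equation}\label{eq:cartan}
t\{\lambda\}\otimes t\{\mu\}\le t\{\lambda+\mu\}.
\end{equation}

\begin{corollary}\label{cor:highest}
If $t\{\lambda\}\neq0$, then the sequence $(t\{n\lambda\})_n$ satisfies the inequalities \eqref{eq:scaling}, with a constant depending only on $\lambda$ and the representations. In particular, it is approximately geometric.
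\end{corollary}
\begin{proof}
We use the shifting trick of Mumford and Ness \cite{Ness}. Let $v_i\in S_{\lambda_i}$ be a highest weight vector. Define a tensor $y$ on the $G_i$-modules $W_i=V_i^{\otimes\ell}\otimes S_{\lambda_i}^*$ by
\[
y(w_1\otimes\xi_1,\dots,w_k\otimes\xi_k)=t^{\otimes\ell}(w_1,\dots,w_k)\prod_i\xi_i(v_i).
\]
The invariants in $W_i^{\otimes n}$ are the equivariant maps $S_{\lambda_i}^{\otimes n}\to V_i^{\otimes n\ell}$. By complete reducibility, evaluation at $v_i^{\otimes n}$ sends them onto the highest weight vectors of weight $n\lambda_i$. Thus $y\inv n$ is $t\{n\lambda\}$ precomposed with surjections, and each of the two tensors restricts to the other. Apply Theorem~\ref{thm:scaling} to $y$.
\end{proof}

By \eqref{eq:rank}, the limit of $\R(t\{n\lambda\})^{1/n}$ exists and is a maximum over the asymptotic spectrum.

\begin{example}\leavevmode
\begin{enumerate}
\item Let $G_i$ be the torus that rescales the summands of a decomposition $V_i=\bigoplus_aV_{i,a}$. Then $t\{n\lambda\}$ is the sum of the blocks of $t^{\otimes n\ell}$ with marginal types $\lambda_i/\ell$, as in the laser method. When the marginals determine the joint type, this is the sequence of \cite[Section 5.3]{V26}. The balanced tripartitioning tensors are a special case.
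\item Let $G_i=GL(V_i)$. By Schur--Weyl duality, $t\{n\lambda\}$ is an invariant form on the irreducible representations of the symmetric group labelled by $n\lambda_1,\dots,n\lambda_k$.
\item Let $G_i=Sp(V_i)$ and $\lambda_i=0$. The legs of $t\{n\lambda\}$ are then spanned by vectors indexed by the perfect matchings of $n\ell$ points.
\end{enumerate}
\end{example}

\subsection{Moment polytopes}\label{sec:polytope}

Let $t\ne0$, and let $t_\lambda$ be the restriction of $t^{\otimes\ell}$ to the full isotypic components of types $\lambda_1,\dots,\lambda_k$. The points $(\lambda_1,\dots,\lambda_k)/\ell$ with $t_\lambda\neq0$ are the rational points of the moment polytope of $t$ \cite{Ness}. We denote their set by $\Delta(t)$.

\begin{theorem}\label{thm:polytope}
Suppose that $t_\lambda\ne0$, and let $p$ be the corresponding point of $\Delta(t)$. The sequence $(t_{n\lambda})_n$ has the Kronecker scaling property and is approximately geometric with respect to $\lesssim$. The $\ell$th root of its element in the completion depends only on $t$ and $p$. If we denote it by $t[p]$, then:
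\begin{enumerate}
\item $t[p]^{a}\otimes t[q]^{1-a}\lesssim t[ap+(1-a)q]$ for all $p,q\in\Delta(t)$ and rational $a\in[0,1]$;
\item $\phi(t)=\sup_{p\in\Delta(t)}\phi(t[p])$ for every spectral point $\phi$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $d(\lambda)=\prod_i\dim S_{\lambda_i}$. By Weyl's formula, $d(n\lambda)$ is polynomial in $n$. The isotypic component on leg $i$ is spanned by $\dim S_{\lambda_i}$ generic translates of its space of highest weight vectors. By Lemma~\ref{lem:split}, $t_\lambda$ is a sum of $d(\lambda)$ restrictions of tensors $(gt)\{\lambda\}$. The elements $g$ can all be taken from any prescribed nonempty Zariski open subset of $G$, as this imposes finitely many nonempty open conditions on the translates. Conversely, $(gt)\{\lambda\}\le t_\lambda$ for every $g$.

Apply this to $t_{n\lambda}$, with the open set on which $(gt)\{\lambda\}\neq0$. The constant in Corollary~\ref{cor:highest} does not depend on $g$, so
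\begin{equation}\label{eq:isoupper}
t_{n\lambda}\le d(n\lambda)\,2^{C(m+nm^{-1/3})}\,t_{m\lambda}^{\otimes\lfloor n/m\rfloor}.
\end{equation}
This proves Kronecker scaling.

Fix a spectral point $\phi$, and let $f(\lambda)=\sup_{g\in G}\phi((gt)\{\lambda\})$. By the first paragraph,
\begin{equation}\label{eq:f}
f(\lambda)\le\phi(t_\lambda)\le d(\lambda)f(\lambda).
\end{equation}
For $r<f(\lambda)$, the set of $g$ with $\phi((gt)\{\lambda\})>r$ is nonempty and Zariski open. Since $G$ is irreducible, any two such sets meet. Hence \eqref{eq:cartan} implies
\begin{equation}\label{eq:fsuper}
f(\lambda)f(\mu)\le f(\lambda+\mu).
\end{equation}
Together with \eqref{eq:f} and $f(\lambda)\ge1$, this gives
\[
\phi(t_{m\lambda})^{\lfloor n/m\rfloor}\le d(m\lambda)^{\lfloor n/m\rfloor}\phi(t_{n\lambda}).
\]
The inequality holds for every $\phi$, and $d(m\lambda)^{1/m}\to1$. With \eqref{eq:isoupper}, we obtain \eqref{eq:ag} for the preorder $\lesssim$.

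By \eqref{eq:f}, \eqref{eq:fsuper} and Fekete's lemma,
\[
\phi(t[p])=\lim_{n\to\infty}f(n\lambda)^{1/(n\ell)}=\sup_nf(n\lambda)^{1/(n\ell)} .
\]
This value does not change when $\lambda$ is replaced by a multiple, so $t[p]$ is well defined. Property (i) follows from \eqref{eq:fsuper}, applied to representatives of $p$ and $q$ with degrees in the ratio $a:(1-a)$.

For (ii), $t_\lambda\le t^{\otimes\ell}$ gives $\phi(t[p])\le\phi(t)$. In the other direction, $t^{\otimes n}$ is a sum of polynomially many restrictions of tensors $t_\mu$ of degree $n$, and their factors $d(\mu)$ are polynomially bounded. By \eqref{eq:f}, one of them has $f(\mu)\ge\phi(t)^n/n^{O(1)}$. The corresponding point $q\in\Delta(t)$ satisfies $\phi(t[q])^n\ge f(\mu)$. Let $n\to\infty$.
\end{proof}

\begin{remark}
Let $G_i=GL(V_i)$. A nonzero tensor $(gt)\{\lambda\}$ is invariant under a group that is irreducible on its legs, so its marginals are maximally mixed. For the quantum functional $F^\theta$ with weights $\theta_i$ on the legs, it follows that $\log F^\theta(t[p])=\sum_i\theta_iH(p_i)$, where $H$ is the Shannon entropy. In this case (ii) is the entropy formula of \cite{CVZ}. The theorem shows that every spectral point has a formula of this shape.
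\end{remark}

\subsection{Rigidity of Kronecker powers}\label{sec:rigidity}

Corollary~\ref{cor:self} requires irreducible symmetry, which the powers of a general tensor do not have. We now determine how much of $t^{\otimes n}$ survives every perturbation below the threshold.

Let $G_i=SL(V_i)$, and assume that $t$, viewed as a unit vector, has maximally mixed marginals on all legs. By the Kempf--Ness theorem, this holds after a change of basis exactly for the nonzero tensors with closed orbit \cite{KN}. In particular, $t\inv\ell\neq0$ for some $\ell\ge1$. By Theorem~\ref{thm:scaling} applied to $t^{\otimes\ell}$, the sequence $(t\inv{n\ell})_n$ is approximately geometric. It represents $t[u]^\ell$, where $u$ is the zero weight, corresponding to the uniform distributions.

For $0<\eta<1$, let $\mathcal U_{n,\eta}$ be the set of tuples of subspaces $U_i\subseteq V_i^{\otimes n}$ with
\[
\sum_i\frac{\codim U_i}{\dim V_i^{\otimes n}}\le\eta .
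\]
If all legs of $t$ have dimension $d$, then minimizing a restriction-monotone parameter of $t^{\otimes n}|_U$ over $\mathcal U_{n,\eta}$ is the same as minimizing it over the tensors within slice rank $\eta d^n$ of $t^{\otimes n}$.

We need one more lemma, a form of the Harder--Narasimhan filtration.

\begin{lemma}\label{lem:HN}
Let a finite group $\Gamma$ act unitarily on $W$, let $U\subseteq W$ be a subspace, and let $\gamma\in\Gamma$ be uniformly random. There is an operator $0\preceq A\preceq I$ that commutes with $\Gamma$, has trace $\codim U$, and satisfies the following. For each $\sigma\in[0,1]$, let $W(\sigma)$ be the sum of the eigenspaces of $A$ with eigenvalue at most $\sigma$. Then $\gamma U\cap W(\sigma)$ has defect at most $\sigma$ in $W(\sigma)$.
\end{lemma}
\begin{proof}
The function $\rho(F)=\E\dim F/(F\cap\gamma U)$ is submodular and $\Gamma$-invariant. The minimizers of $\rho(F)-\sigma\dim F$ are therefore closed under sums, and the largest one, $W(\sigma)$, is invariant. For $\sigma<\sigma'$, submodularity applied to $W(\sigma)$ and $W(\sigma')$ shows that $W(\sigma)\subseteq W(\sigma')$.

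The minimum $h(\sigma)$ is piecewise linear, with right derivative $-\dim W(\sigma)$. We have $h(0)=0$. Since $\rho(W)-\rho(F)\le\dim W/F$, we also have $W(1)=W$ and $h(1)=\codim U-\dim W$. Thus
\[
A=\int_0^1\bigl(I-P_{W(\sigma)}\bigr)\,d\sigma
\]
has the required trace and spectral subspaces. For $F\subseteq W(\sigma)$, minimality gives
\[
\E\dim W(\sigma)/\bigl((\gamma U\cap W(\sigma))+F\bigr)=\rho(W(\sigma))-\rho(F)\le\sigma\dim W(\sigma)/F.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:rigidity}
Let $0<\eta<1$. For all large $n$, there are multiples $n^-$ and $n^+$ of $\ell$, with $|n^\pm-n|=O(\sqrt n)$, such that:
\begin{enumerate}
\item $t^{\otimes n}|_U\le2^{O(\sqrt n)}\,t\inv{n^+}$ for some $U\in\mathcal U_{n,\eta}$;
\item $t\inv{n^-}\le O(n)\,t^{\otimes n}|_U$ for every $U\in\mathcal U_{n,\eta}$.
\end{enumerate}
The implied constants depend on $t$, $\ell$ and $\eta$. Consequently, for every spectral point $\phi$,
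\[
\lim_{n\to\infty}\ \inf_{U\in\mathcal U_{n,\eta}}\phi(t^{\otimes n}|_U)^{1/n}=\phi(t[u]),
\]
and
\[
\lim_{n\to\infty}\ \min_{U\in\mathcal U_{n,\eta}}\R(t^{\otimes n}|_U)^{1/n}=\max_\phi\phi(t[u]).
\]
\end{theorem}
\begin{proof}
By \eqref{eq:super}, the set $\Sigma=\{j:t\inv j\neq0\}$ is closed under addition, so it contains all large multiples of its greatest common divisor. Hence $t\inv j\le t\inv{j'}$ whenever $j,j'\in\Sigma$ and $j'-j$ exceeds a constant. Also, the operators $X_a$ are traceless, so the average eigenvalue of $\Omega_{[n]}$ on $V_i^{\otimes n}$ is at most $cn$.

(i) Take $U_i=Z_i(n,\sqrt{kcn/\eta})$. By Markov's inequality, each $U_i$ has relative codimension at most $\eta/k$. The claim follows from Lemma~\ref{lem:padding}(i).

(ii) Apply Lemma~\ref{lem:HN} to $U_i\subseteq V_i^{\otimes n}$ and the symmetric group. This gives operators $A_i$ with spectral subspaces $W_i(\sigma)$. By Schur--Weyl duality,
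\[
V_i^{\otimes n}=\bigoplus_{E_i}E_i\otimes\Hom_{G_i}(E_i,V_i^{\otimes n}),
\]
and $A_i$ acts on the first factor of each summand. Diagonalizing it splits $V_i^{\otimes n}$ into orthogonal subspaces $e_i\otimes\Hom_{G_i}(E_i,V_i^{\otimes n})$. On each of them, $A_i$ and $\Omega_{[n]}$ act by scalars $\sigma_i$ and $\kappa_i$.

Choose a $k$-tuple of these subspaces at random, with probability equal to the squared norm of the restriction of $t^{\otimes n}$ to it. Since the marginals are maximally mixed, on each leg a subspace is chosen with probability proportional to its dimension. Therefore
\[
\E\Bigl[\sum_i\sigma_i+\frac{1-\eta}{2kcn}\sum_i\kappa_i\Bigr]\le\eta+\frac{1-\eta}2=\frac{1+\eta}2 .
\]
So there is a tuple of positive probability with $\sum_i\sigma_i\le(1+\eta)/2$ and $\sum_i\kappa_i=O(n)$.

For this tuple, put $e=e_1\otimes\dots\otimes e_k$. Then $t_{n,e}\neq0$, and the module $E$ has size $O(\sqrt n)$. By Lemma~\ref{lem:padding}(ii), for some $j=O(\sqrt n)$,
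\[
0\ne t\inv{n-j}\le t_{n,e}\le t^{\otimes n}|_{(W_1(\sigma_1),\dots,W_k(\sigma_k))} .
\]
Apply Theorem~\ref{thm:covering} to the last tensor, with $\epsilon=(1-\eta)/2$ and the random subspaces $\pi U_i\cap W_i(\sigma_i)$, where $\pi$ is a uniform permutation. By permutation invariance, this bounds the tensor by $O(n)\,t^{\otimes n}|_U$. The bound on $j$ does not depend on $U$, so a single $n^-$ works for all $U$.

The two limits follow from (i), (ii) and \eqref{eq:rank}.
\end{proof}

\end{document}
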